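# The oracle property of the Smoothed Adaptive Lasso with a moving active set: sharp thresholds in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Meier and Bühlmann proved an oracle property for the Smoothed Adaptive Lasso in a time-course of linear models, for fixed dimension $p$ and an active set which is locally constant in time. We remove both restrictions for Gaussian designs with $n$ rows. At each time, any $m$ of the variables which are inactive at the time-point of interest may be non-zero, and $m$ may be almost as large as $p\gg n$. We give a signal strength above which selection is consistent and the estimator is asymptotically normal, for errors with finite variance. For independent covariates, Gaussian errors and $p\ge n^{1+c}$, this strength has the optimal order for all $m$, and the optimal constant when $m\log p/n$ tends to zero or to infinity. The original limit law keeps its full range of bandwidths when $m=O(n)$. For $m\gg n$ no estimator can achieve this, and we determine the efficient limit law which replaces it.

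## 1. Introduction

In a time-course of linear models, neighbouring time-points carry information about each other. Meier and Bühlmann [12] exploit this by averaging the responses over time before applying the Lasso or the Adaptive Lasso [19]. Their main result [12, Theorem 3.1] gives consistent selection and asymptotic normality at rate $\sqrt{nNh}$, for $N$ time-points and a bandwidth $h=o((nN)^{-1/5})$. It assumes that $p$ is fixed and that a coefficient which vanishes at the time-point of interest also vanishes nearby. The latter is their condition (RC3).

Later work on time-varying coefficients mostly concerns covariates which change with time. It includes selection of whole curves [16] and their minimax estimation [10]. At a single time-point, Kolar and Xing [11] give a sufficient signal strength for selection in Markov random fields, and Zhu [18] studies screening and a necessary signal scale in continuous-time regression. Chen and He [4] and Bodelet et al. [2] develop pointwise inference when few variables are active at each time or in a neighbourhood. Without a time index, the high-dimensional Adaptive Lasso is treated in [7], the sharp selection threshold for Gaussian means in [3], and optimal selection for Gaussian designs in [13]. To our knowledge, no sharp threshold is known for the model of [12].

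Without (RC3), smoothing has two adverse effects. First, a curve which passes through zero can resemble an active one. This changes the constant in the selection threshold. Second, each such curve leaves a small bias in the smoothed model. Since the design is the same at all times, the combined contribution of these biases does not average out over time. When there are many of them, they change the rate. We quantify both effects and show that they are unavoidable.

Section 2 introduces the model and the critical signal strength. Section 3 gives the oracle property and Section 4 the lower bounds. Section 5 discusses what remains open. The regularity conditions and the proofs are in the Appendix.

## 2. Smoothing with a moving active set

### 2.1. Definition

We observe
$$y(t_r)=X\beta(t_r)+\varepsilon(t_r),\qquad t_r=r/N,\quad |r|\le N/2,$$
where $X$ is an $n\times p$ matrix with i.i.d. $\mathcal N(0,\Sigma)$ rows and the errors are i.i.d. with variance $\sigma^2$. The time-point of interest is $0$, with active set $\mathcal A=\{j:\beta_j(0)\ne0\}$.

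Fix an integer $k\ge1$; the setting of [12] is $k=2$. For a function $f$ on $[-1/2,1/2]$, let $|f|_k$ be the Lipschitz constant of $f^{(k-1)}$. Euclidean norms $\|f\|$ and inner products refer to the vector $(f(t_r))_r$. The class $\mathcal B(s,m,a)$ consists of all $\beta$ such that

1. $|\beta_j|_k\le L$ for all $j$;
2. $|\mathcal A|\le s$, and $|\beta_j(0)|\ge a$ for $j\in\mathcal A$;
3. for every $t\in[-1/2,1/2]$, at most $m$ of the values $\beta_j(t)$, $j\notin\mathcal A$, are non-zero.

The case $m=0$ is (RC3), with the interval playing the role of the neighbourhood. The variables counted in 3 may change with $t$.

Let $\mathcal W$ be the set of weight vectors with $\langle w,q\rangle=q(0)$ for all polynomials $q$ of degree less than $k$. It contains the point mass at $0$ and, for $k=2$, the symmetric kernel weights of [12]. For $w\in\mathcal W$ put $\tilde y=\sum_r w_ry(t_r)$, and define $\tilde\beta$ and $\tilde\varepsilon$ likewise, so that $\tilde y=X\tilde\beta+\tilde\varepsilon$. Let
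$$B(w)=\sup_{|f|_k\le1}|\langle w,f\rangle-f(0)|,\qquad v(w)^2=\sigma^2\|w\|^2+mL^2B(w)^2 .$$
The minimum of $v$ over $\mathcal W$ is denoted by $v_*$, and a minimizer by $w_*$.

**Proposition 2.1.** *For $\beta\in\mathcal B(s,m,a)$ and $w\in\mathcal W$,*
$$\|\tilde\beta-\beta(0)\|_\infty\le LB(w),\qquad \|\tilde\beta_{\mathcal A^c}\|_1\le mLB(w),\qquad \|\tilde\beta_{\mathcal A^c}\|^2\le mL^2B(w)^2 .$$

Thus, for $\Sigma=I$, $v(w)^2$ bounds the noise variance when the inactive variables are counted as noise.

### 2.2. The critical signal strength

Write $z_x=\sqrt{2\log x}$ and
$$\Psi_c(z)=\min_{w\in\mathcal W}\big\{cLB(w)+z\,v(w)/\sqrt n\big\}.$$
We define
$$a_*=\max\{\Psi_1(z_p+z_s),\ \Psi_2(z_m+z_s)\},\qquad \Gamma=\frac{m\log p}{n}.\tag{2.1}$$
Here and below, terms containing $z_m$ are omitted if $m=0$. The first term in $a_*$ separates active curves from those which are identically zero. The second separates them from curves which vanish at $0$ but not nearby.

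To evaluate $a_*$, put $\alpha=2k/(2k+1)$ and
$$h_*=\Big(\frac{\sigma^2}{L^2N(m+n/\log p)}\Big)^{1/(2k+1)},\qquad D_k=\inf\Big\{\int_{\mathbb R}f^2: f(0)=1,\ |f|_k\le1\text{ on }\mathbb R\Big\}.$$
We have $D_1=2/3$. For the extremal problem with $k=2$, see [17].

**Proposition 2.2.** *Assume (C3) of Appendix A.1. Then*
$$a_*\asymp\sigma\sqrt{\frac{\log p}{nM_*}},\qquad M_*=\min\{N,\max\{1,Nh_*\}\}.$$
*If moreover $h_*\to0$ and $Nh_*\to\infty$, then for $\Gamma\to0$,*
$$a_*\sim L^{1-\alpha}\Big(\frac{\sigma\max\{z_p+z_s,\ 2^{1/(2k)}(z_m+z_s)\}}{\sqrt{D_knN}}\Big)^{\alpha},\tag{2.2}$$
*and for $\Gamma\to\infty$,*
$$a_*\sim\sqrt{\alpha^\alpha(1-\alpha)^{1-\alpha}}\ \frac{z_p+z_s}{\sqrt n}\,(\sqrt m\,L)^{1-\alpha}\Big(\frac{\sigma}{\sqrt{D_kN}}\Big)^{\alpha}.\tag{2.3}$$

A proof is given in Appendix A.3.

**Remark 2.1.** Take $k=2$ and fix $\sigma$ and $L$. In (2.2) with $s=m=p^\theta$, dropping (RC3) is asymptotically free exactly when $\theta\le(2^{5/4}-1)^{-2}\approx0.526$. In (2.3) the cost is a factor of order $\Gamma^{1/10}$. Smoothing improves on the univariate order $\sqrt{\log p/n}$ exactly when $N\gg(m+n/\log p)^{1/4}$.

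## 3. Smoothed Adaptive Lasso

As in [12], the estimator is
$$\hat\beta=\arg\min_\gamma\ \|\tilde y-X\gamma\|^2+\lambda_n\sum_{j=1}^p\frac{|\gamma_j|}{|\hat\beta_{init,j}|},$$
with $\hat\beta_j=0$ whenever $\hat\beta_{init,j}=0$. Its support is $\hat{\mathcal A}$. We use the initial estimator of Section 3.1 and write $C_\Sigma=(\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma))^{1/2}$.

**Theorem 3.1.** *Assume (C1)–(C3) of Appendix A.1, and let $a\ge(1+\zeta)C_\Sigma a_*$ for a fixed $\zeta>0$. Take any $w=w_n\in\mathcal W$ and $0<\lambda_n=o(\sigma\|w\|\sqrt n\,a\,s^{-3/2})$. Then, uniformly over $\beta\in\mathcal B(s,m,a)$ and unit vectors $u\in\mathbb R^{\mathcal A}$,*
$$\mathbb P(\hat{\mathcal A}=\mathcal A)\to1,\qquad \frac{\sqrt n\;u^T(\hat\beta_{\mathcal A}-\bar\beta)}{\nu\,(u^T\Sigma_{\mathcal{AA}}^{-1}u)^{1/2}}\xrightarrow{d}\mathcal N(0,1).$$
*Here $\bar\beta$ and $\nu$ are deterministic and satisfy*
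$$\|\bar\beta-\beta_{\mathcal A}(0)\|_\infty\le CLB(w),\qquad 0\le\nu^2-\sigma^2\|w\|^2\le\lambda_{\max}(\Sigma)\,mL^2B(w)^2 .$$

A proof is given in Appendix A.3. It also shows that $\hat\beta_{\mathcal A}$ is asymptotically equivalent to local least squares on the true active set. There is no restriction on $m$ and no irrepresentable condition.

Now let $k=2$ and $w_r\propto K(t_r/h)$, where $K$ is a symmetric, Riemann integrable density on $[-1,1]$. Then $B(w)\le h^2/2$, and $\|w\|^2\sim(Nh)^{-1}\int K^2$ when $h\to0$ and $Nh\to\infty$. Substitution gives the following.

**Corollary 3.1.** *In Theorem 3.1, use these weights and fix $\sigma$ and $L$. If $Nh\to\infty$, $h=o(((n+m)N)^{-1/5})$ and $\|u\|_1=O(1)$, then*
$$\sqrt{nNh}\ \frac{u^T(\hat\beta_{\mathcal A}-\beta_{\mathcal A}(0))}{(u^T\Sigma_{\mathcal{AA}}^{-1}u)^{1/2}}\xrightarrow{d}\mathcal N\Big(0,\ \sigma^2\!\int K^2\Big).$$

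For $m=O(n)$, this is the limit law of [12, Theorem 3.1] with the same range of bandwidths.

### 3.1. Choice of initial estimator

The selection is carried out by the initial estimator. Its building block is the sample-split debiased Lasso; see [13] for its use in selection and [8] for debiasing with known $\Sigma$.

Split the rows into parts of sizes $n_1=\lceil(ns\log p)^{1/2}\rceil$ and $n_2=n-n_1$, marked by superscripts. For $w\in\mathcal W$ put
$$\hat\gamma\in\arg\min_\gamma\frac{\|\tilde y^{(1)}-X^{(1)}\gamma\|^2}{2n_1}+\mu\|\gamma\|_1,\qquad \mu=C_1\Big\{LB(w)+\frac{z_pv(w)}{\sqrt{n_1}}\Big\},$$
$$T(w)=\hat\gamma+n_2^{-1}\Sigma^{-1}X^{(2)T}(\tilde y^{(2)}-X^{(2)}\hat\gamma).$$
The constant $C_1$ is large and depends only on $C_0$ in (C1).

Fix $\eta>0$ small, depending only on $\zeta$ and $k$. Let $w_1$ attain $\Psi_1(z_p+z_s)$ and let $w_2$ attain $\Psi_2(z_m+z_s+\eta z_p)$. Let $\hat S$ consist of the indices $j$ which pass both tests
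$$|T_j(w_1)|>C_\Sigma z_pv(w_1)/\sqrt n+2\eta a_*,\tag{3.1}$$
$$|T_j(w_2)|>LB(w_2)+C_\Sigma z_mv(w_2)/\sqrt n+\eta a_*.\tag{3.2}$$
For $m=0$, only (3.1) is used. We set $\hat\beta_{init,j}=\max\{|T_j(w_1)|,a_*\}$ on $\hat S$ and $\hat\beta_{init,j}=0$ elsewhere. Only convex programs have to be solved, and $a$ need not be known.

Test (3.1) guards against the noise in all $p$ coordinates but ignores their bias. Test (3.2) allows for the full bias but guards against the noise in only $O(m)$ coordinates. Proposition 2.1 shows that this is enough.

## 4. Lower bounds

In this section $\Sigma=I$, so that $C_\Sigma=1$, and the errors are Gaussian.

**Theorem 4.1.** *Assume (C3) and fix $\zeta\in(0,1)$ and $c>0$. Every selector $\hat S$ satisfies*
$$\inf_{\beta\in\mathcal B(s,m,a)}\mathbb P(\hat S=\mathcal A)\to0$$
*in each of the following cases:*

*(a) $a\le(1-\zeta)a_*/(2+3\sqrt\Gamma)$;*

*(b) $a\le(1-\zeta)a_*$ and $\Gamma\to0$;*

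*(c) $a\le(1-\zeta)a_*$, $\Gamma\to\infty$ and $p\ge n^{1+c}$.*

Hence $a_*$ is the exact threshold in cases (b) and (c), for every sequence $N=N_n$. For bounded $\Gamma$, it has the right order by (a).

**Theorem 4.2.** *Assume (C3), $\Gamma\to\infty$ and $p\ge n^{1+c}$. For any $a=a_n>0$, any estimator $\check\beta_1$ and any fixed $x>0$,*
$$\liminf_{n\to\infty}\ \sup_{\beta\in\mathcal B(s,m,a):\,1\in\mathcal A}\mathbb P\big(\sqrt n\,|\check\beta_1-\beta_1(0)|>xv_*\big)\ge2\Phi(-x).$$
*If $m/n\to\infty$ and $a\ge(1+\zeta)a_*$, the estimator of Theorem 3.1 with $w=w_*$ attains this bound.*

Proofs are given in Appendix A.3.

**Remark 4.1.** Let $k=2$, fix $\sigma$ and $L$, and suppose $N\gg n^{1/4}$, $m\gg n$ and $p\ge n^{1+c}$. By Lemma A.1, $v_*^{-2}\asymp\max\{1,N^{4/5}m^{-1/5}\}$. We can therefore choose $h$ with $v_*^{-2}\ll Nh\ll N^{4/5}n^{-1/5}$. This bandwidth is admissible in [12], but no estimator converges uniformly at rate $\sqrt{nNh}$. So $m=O(n)$ is the exact range in which the limit law of [12] survives for all admissible bandwidths.

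## 5. Discussion

The number $m$ measures how far (RC3) fails. Up to order $n/\log p$ it affects only the constant in the selection threshold. Beyond that it affects the rate of selection, and beyond $n$ also the rate for estimating a single coefficient.

Some questions are not settled here. When $m\log p\asymp n$, we determine the order of the threshold but not its constant. The constant is proved to be optimal only for $\Sigma=I$. The procedure uses $\Sigma$, $\sigma$, $k$, $L$, $s$ and $m$, and we do not study adaptation to them. Finally, our design is random with $\beta$ chosen independently of it, so the fixed-design statement of [12] is not a formal special case.

## Appendix A: Proofs

### A.1. Regularity Conditions

Limits are for $n\to\infty$. Everything except $k$, $C_0$ and the law in (C2) may depend on $n$.

**(C1) Design.** The rows of $X$ are i.i.d. $\mathcal N(0,\Sigma)$ with $\Sigma_{jj}=1$. All principal submatrices of $\Sigma$, and their inverses, have absolute row sums at most $C_0$.

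**(C2) Errors.** The variables $\varepsilon_i(t_r)/\sigma$ are i.i.d. and independent of $X$. Their law is fixed, with mean zero and variance one.

**(C3) Dimensions.** $p\to\infty$, $1\le s\le p/2$, $0\le m\le p-s$ and $s\log p=o(n)$.

Condition (C1) keeps the eigenvalues of $\Sigma$ in $[1/C_0,C_0]$. It holds for the design $\Sigma_{ij}=0.5^{|i-j|}$ simulated in [12]. Uniform statements are proved along an arbitrary sequence of parameters.

### A.2. Auxiliary results

Let
$$\omega(x,L)=\min_{w\in\mathcal W}\{x\|w\|+LB(w)\}.$$
Every $f$ with $\|f\|\le x$ and $|f|_k\le L$ satisfies $f(0)\le\omega(x,L)$. The first lemma is a version of the classical duality between linear estimation and the modulus of continuity [5].

**Lemma A.1.** *Let $x,L>0$ and $h=(x^2/(L^2N))^{1/(2k+1)}$.*

*(i) There is an $f$ with $\|f\|=x$, $|f|_k\le L$ and $f(0)=\omega(x,L)$.*

*(ii) If $m\ge1$, there is an $f$ with $f(0)=1$ and $\|f\|^2/\sigma^2+|f|_k^2/(mL^2)\le v_*^{-2}$.*

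*(iii) $\omega(x,L)\asymp x/\sqrt M$, where $M=\min\{N,\max\{1,Nh\}\}$ and the constants depend only on $k$. Consequently,*
$$\omega(\theta x,L)\le C\theta^{2/3}\omega(x,L),\qquad 0<\theta\le1.\tag{A.1}$$

*(iv) If $h\to0$ and $Nh\to\infty$, then $\omega(x,L)\sim L^{1-\alpha}(x/\sqrt{D_kN})^\alpha$.*

*Proof.* Consider the grid vectors of the functions $g$ with $|g|_k\le1$ and $g(0)=\dots=g^{(k-1)}(0)=0$. They form a compact convex set, whose support function equals $B$ on $\mathcal W$.

(i) At a minimizer $w$, the first-order condition is $xw/\|w\|+Lg=q$ on the grid. Here $g$ is as above with $\langle w,g\rangle=B(w)$, and $q$ is a polynomial of degree less than $k$. The inner product with $w$ gives $q(0)=\omega(x,L)$. Take $f=q-Lg$.

(ii) The condition at $w_*$ is $\sigma^2w_*+mL^2B(w_*)g=q$, which gives $q(0)=v_*^2$. Take $f=(q-mL^2B(w_*)g)/v_*^2$.

(iii) If $M$ is below a constant depending on $k$, the point mass gives $\omega\le x\le Cx/\sqrt M$. Otherwise use the least squares polynomial weights on $|r|\le M/2$. The normalized Gram matrix of the monomials in $r/M$ has a positive definite limit, so $\|w\|\le C/\sqrt M$ and $\|w\|_1\le C$. Hence
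$$LB(w)\le CL(M/N)^k\le CLh^k=Cx/\sqrt{Nh}\le Cx/\sqrt M.$$

For the lower bound, constant functions give $\omega\ge cx/\sqrt N$. Let $\chi$ be smooth and supported in $[-1,1]$, with $0\le\chi\le1=\chi(0)$. If $Nh\ge1$, the function $cLh^k\chi(t/h)$ gives $\omega\ge cx/\sqrt{Nh}$. If $Nh<1$, decrease $L$ until $Nh=1$ to get $\omega\ge cx$. Finally, replacing $x$ by $\theta x$ multiplies $M$ by at least $\theta^{2/3}$, which proves (A.1).

(iv) By (i) and rescaling, $\omega/(Lh^k)$ is the maximum of $g(0)$ subject to $|g|_k\le1$ on $[-1/(2h),1/(2h)]$ and $(Nh)^{-1}\sum_rg(r/(Nh))^2\le1$. The continuous problem on $\mathbb R$, with constraint $\int g^2\le1$, has value $D_k^{-\alpha/2}$ by scaling.

In both problems $g,\dots,g^{(k-1)}$ are uniformly bounded. Indeed, on each unit interval $g$ is within a constant of its Taylor polynomial, and norms on these polynomials are equivalent. The Arzelà–Ascoli theorem and convergence of Riemann sums on compact intervals now give the upper limit. For the lower limit, take $g$ feasible for the continuous problem. Then $(1-C/R)g(t)\chi(t/R)$ is eventually feasible for the discrete one. Let $R\to\infty$. □

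We use the following law of large numbers. Suppose $R\in\mathbb R^{n'}$ has i.i.d. entries, each the sum of $\tilde\varepsilon_i$ and an independent centred Gaussian variable. Then, uniformly in $w$ and in the Gaussian variance,
$$\|R\|^2=n'\operatorname{Var}(R_1)(1+o_P(1)),\qquad n'\to\infty.\tag{A.2}$$
To see this, split each error into a bounded centred part and a centred part of arbitrarily small variance. This shows that $R_1^2/\operatorname{Var}(R_1)$ is uniformly integrable.

**Lemma A.2.** *Assume (C1)–(C3). For deterministic $w\in\mathcal W$ and non-empty $J\subset\{1,\dots,p\}$,*
$$\max_{j\in J}|T_j(w)-\tilde\beta_j|\le C_\Sigma z_{|J|}\frac{v(w)}{\sqrt n}+o_P\Big(LB(w)+\frac{z_pv(w)}{\sqrt n}\Big).$$

*Proof.* Suppose that $Z_j\sim\mathcal N(0,\varsigma_j^2I_{n'})$ and that $R_j'=R-c_jZ_j/\varsigma_j^2$ is independent of $Z_j$, for $j\le p$. Then $Z_j^TR_j'=\varsigma_j\|R_j'\|G_j$ with $G_j$ standard normal. If $\log p=o(n')$, chi-square concentration gives, uniformly in $j$,
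$$|Z_j^TR/n'-c_j|\le\varsigma_j\|R\|\,|G_j|/n'+|c_j|\,O_P(z_p/\sqrt{n'}).\tag{A.3}$$
A union bound gives $\max_{j\in J}|G_j|\le z_{|J|}+O_P(1)$.

Let $\gamma^*$ equal $\tilde\beta$ on $\mathcal A$ and zero elsewhere, and let $b=\tilde\beta-\gamma^*$. On the first sample, apply (A.3) with $Z_j=X_j^{(1)}$, $R=X^{(1)}b+\tilde\varepsilon^{(1)}$ and $c_j=(\Sigma b)_j$. By Proposition 2.1, $|c_j|\le C_0LB(w)$ and $\operatorname{Var}(R_1)\le C_0v(w)^2$. So $\|X^{(1)T}R/n_1\|_\infty\le\mu/2$ with probability tending to one.

On this event, the basic inequality for the Lasso [1] shows that $u=\hat\gamma-\gamma^*$ satisfies
$$\|u\|_1\le4\sqrt s\,\|u\|,\qquad \|X^{(1)}u\|^2/n_1\le3\mu\sqrt s\,\|u\|.$$
By [14, Theorem 1], with probability tending to one,
$$\|X^{(1)}u\|/\sqrt{n_1}\ge\tfrac14\|\Sigma^{1/2}u\|-9\sqrt{\log p/n_1}\,\|u\|_1\quad\text{for all }u.$$
Since $s\log p=o(n_1)$, we obtain $\|\hat\gamma-\gamma^*\|=O_P(\sqrt s\,\mu)$. Therefore
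$$\frac{z_p}{\sqrt n}\|\hat\gamma-\gamma^*\|=o_P\Big(LB(w)+\frac{z_pv(w)}{\sqrt n}\Big).\tag{A.4}$$

Now condition on the first sample and put $\Delta=\tilde\beta-\hat\gamma$. Let $Z_j$ be the $j$th column of $X^{(2)}\Sigma^{-1}$, and let $R=X^{(2)}\Delta+\tilde\varepsilon^{(2)}$. Then $T_j-\tilde\beta_j=Z_j^TR/n_2-\Delta_j$, and (A.3) applies with $c_j=\Delta_j$ and $\varsigma_j^2\le1/\lambda_{\min}(\Sigma)$. Moreover,
$$\|\Delta\|_\infty\le LB(w)+\|\hat\gamma-\gamma^*\|,\qquad \operatorname{Var}(R_1)^{1/2}\le\lambda_{\max}(\Sigma)^{1/2}\big(v(w)+\|\hat\gamma-\gamma^*\|\big).$$
The claim follows from (A.2), (A.4) and $n_2\sim n$. □

**Lemma A.3.** *Let $V$ and $X_l$, $l\in S\cup S'$, be independent $\mathcal N(0,I_n)$ vectors, where $S$ and $S'$ are disjoint and non-empty. Suppose that $z=z_{|S|}+z_{|S'|}\to\infty$, $z^2=o(n)$ and $\delta\sqrt n/z\to\theta\in(0,1)$. Let $i$ minimize $\langle V,X_l\rangle$ over $S$, and let $j$ maximize it over $S'$. Then*
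$$\delta\langle V,X_j-X_i\rangle-\tfrac12\delta^2\|X_j-X_i\|^2\to\infty\quad\text{in probability}.\tag{A.5}$$

*Proof.* Given $V$, the projections of the $X_l$ on $V/\|V\|$ are i.i.d. standard normal. Hence $\langle V,X_j-X_i\rangle=\sqrt n\,z(1+o_P(1))$. The orthogonal components play no part in the choice of $i$ and $j$, so $\|X_j-X_i\|^2=2n(1+o_P(1))$. The left side of (A.5) is thus $\theta(1-\theta)z^2(1+o_P(1))$. □

The next two lemmas concern the case $\Gamma\to\infty$. The first constructs least favourable curves.

**Lemma A.4.** *Let $\Gamma\to\infty$ and $a_1=(z_p+z_s)v_*/\sqrt n$. There are functions $\varphi,\psi$ with $|\varphi|_k,|\psi|_k\le L$, $\varphi(0)=a_1$ and $\psi(0)=0$ such that, with $\Omega=\sigma^2I+m\psi\psi^T$,*
$$\delta_1:=(\varphi^T\Omega^{-1}\varphi)^{1/2}\sim\frac{z_p+z_s}{\sqrt n},\qquad \kappa:=\frac{m\|\psi\|^2}{\sigma^2}\le C\Gamma^{5/2}.$$

*Proof.* Put $x=z_p/\sqrt n$, so that $mx^2=2\Gamma$. By (A.1),
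$$a_1\le2\omega(\sigma x,x\sqrt mL)\le C\sqrt\Gamma\,\omega(\sigma x,L)\le\omega(C'\Gamma^{3/4}\sigma x,L).$$
Scaling down the function in Lemma A.1(i) gives $\varphi$ with $\varphi(0)=a_1$, $|\varphi|_k\le L$ and $\|\varphi\|\le C'\Gamma^{3/4}\sigma x$.

Take $f$ from Lemma A.1(ii), and set
$$c_0=1+a_1|f|_k/L,\qquad \psi=(\varphi-a_1f)/c_0.$$
Then $\psi(0)=0$ and $|\psi|_k\le L$. Since $a_1\|f\|\le2\sigma x$, the bound on $\kappa$ follows.

We have $\delta_1=\sup_u\langle u,\varphi\rangle/(u^T\Omega u)^{1/2}$ and $\varphi=a_1f+c_0\psi$. The Cauchy–Schwarz and triangle inequalities give
$$\delta_1\le(a_1^2\|f\|^2/\sigma^2+c_0^2/m)^{1/2}\le a_1/v_*+m^{-1/2}.$$
Conversely, $w_*^T\Omega w_*\le v_*^2$ and $\langle w_*,\varphi\rangle\ge a_1-v_*/\sqrt m$. So $\delta_1\ge a_1/v_*-m^{-1/2}$. Finally, $m^{-1/2}=o(a_1/v_*)$ because $\Gamma\to\infty$. □

We next show that many copies of $\pm\psi$ act like Gaussian noise, even though the design is observed. Let $p_1=\lfloor p/\log p\rfloor$, suppose $m\le p-p_1$, and put $d=\lfloor(p-p_1)/m\rfloor$. Let $\xi\in\{0,\pm1\}^{md}$ consist of $m$ independent blocks of length $d$. Each block has one non-zero entry, with uniform position and sign.

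Under $\mathbb E_0$, let $X'$ be a standard Gaussian $n\times md$ matrix. Put $U=X'\xi/\sqrt m$ and $\rho=\kappa/(1+\kappa)$. Let $M(b,u)$ be the ratio of the $\mathcal N(\sqrt\rho\,u,1-\rho)$ density to the $\mathcal N(0,1)$ density at $b$. For $W\in\mathbb R^n$, define the function of $X'$
$$F(W)=\mathbb E_\xi\prod_{i=1}^nM(W_i,U_i).$$

The block prior comes from sparse superposition codes [9], and the overlap calculation below is the second moment method for regression used in [15]. In our range $F$ need not be close to one. We therefore apply the method to a single row, conditionally on the others.

**Lemma A.5.** *Assume (C3), $\Gamma\to\infty$, $p\ge n^{1+c}$ and $\kappa\le C\Gamma^{5/2}$. Then $\mathbb E_0|F(W+u)-F(W)|\to0$, uniformly over*
$$\|W\|^2\le2n,\qquad \|u\|\le Cz_p,\qquad |\langle W,u\rangle|\le Cz_p\|u\|.\tag{A.6}$$

*Proof.* Rotating $W$, $u$ and the columns of $X'$ together changes neither $F$ nor the law of $X'$. So we may assume that $u$ lies along the last axis. Then $W$ and $W+u$ differ only in their last coordinate, which is $O(z_p)$ for both. Let $F_-$ be defined like $F$, with the product over $i<n$. It suffices to prove $\mathbb E_0|F(W)-F_-|\to0$ when $\|W\|^2\le3n$ and $W_n=O(z_p)$.

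Let $\xi'$ be an independent copy of $\xi$, with corresponding $U'$, and let $q=\langle\xi,\xi'\rangle/m$. Given $\xi$ and $\xi'$, we have $\mathbb E_0M(b,U_i)=1$. The formula for the bivariate normal density gives
$$\mathbb E_0[M(b,U_i)M(b,U_i')]=H(b,q):=(1-\rho^2q^2)^{-1/2}\exp\Big(\frac{b^2\rho q}{1+\rho q}\Big).$$
By convexity, $-\log(1-\rho^2q^2)\le q^2\log(1+\kappa)$. Hence
$$\prod_{i=1}^nH(W_i,q)\le e^{\Lambda|q|},\qquad \Lambda=n(3+\log(1+\kappa)).$$

Put $\tau=\max\{(\log p)^{-2},(n\log p)^{-1/2}\}$. Since $\tau\log p\to0$, we have $\epsilon_n:=\sup_{|q|\le\tau}|H(W_n,q)-1|\to0$. Conditionally on the first $n-1$ rows of $X'$, the mean of $(F(W)-F_-)^2$ is at most
$$\epsilon_nF_-^2+\mathbb E_{\xi,\xi'}\Big[1_{\{|q|>\tau\}}H(W_n,q)\prod_{i<n}M(W_i,U_i)M(W_i,U_i')\Big].$$
Take square roots and then expectations. Since $\mathbb E_0F_-=1$, Jensen's inequality yields
$$\mathbb E_0|F(W)-F_-|\le\sqrt{\epsilon_n}+\big(\mathbb E[e^{\Lambda|q|}1_{\{|q|>\tau\}}]\big)^{1/2}.$$

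Now $mq$ is a sum of $m$ independent symmetric variables in $\{0,\pm1\}$, each non-zero with probability $1/d$. Using $\cosh x-1\le x^2e^x/2$ for $x\ge0$,
$$\mathbb E[e^{\Lambda|q|}1_{\{|q|>\tau\}}]\le2e^{-\Lambda\tau}\mathbb Ee^{2\Lambda q}\le2\exp\Big(-\Lambda\tau+\frac{2\Lambda^2e^{2\Lambda/m}}{md}\Big).$$
The bound on $\kappa$ gives $\Lambda/m=o(\log p)$ and $\Lambda=O(n\log p)$. Also $md\ge p/4$ for large $p$. Therefore
$$\Lambda e^{2\Lambda/m}/(md)\le np^{-1+o(1)}=o(\tau).$$
As $\Lambda\tau\ge(n/\log p)^{1/2}\to\infty$, the expectation tends to zero. □

### A.3. Proofs

**Proof of Proposition 2.1**

Taylor's formula gives $\langle w,f\rangle-f(0)=\int P_wf^{(k)}$ for a bounded function $P_w$. Thus $B(w)=\int|P_w|$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Applying this $k$ times shows that $\beta_j^{(k)}=0$ almost everywhere on $\{\beta_j=0\}$. Hence $\sum_{j\notin\mathcal A}|\beta_j^{(k)}|\le mL$ almost everywhere, which proves the second bound. The first holds by definition of $B$, and the third follows from the other two. □

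**Proof of Proposition 2.2**

Since $v(w)\asymp\sigma\|w\|+\sqrt mLB(w)$,
$$\Psi_1(z)\asymp\omega\big(\sigma z/\sqrt n,\ L(1+z\sqrt{m/n})\big).\tag{A.7}$$
Also $\Psi_1(z_p)\le a_*\le2\Psi_1(z_p)$. The order of $a_*$ follows from Lemma A.1(iii).

If $\Gamma\to0$, the bounds $\sigma\|w\|\le v(w)\le\sigma\|w\|+\sqrt mLB(w)$ give
$$a_*\sim\max\Big\{\omega\Big(\frac{\sigma(z_p+z_s)}{\sqrt n},L\Big),\ \omega\Big(\frac{\sigma(z_m+z_s)}{\sqrt n},2L\Big)\Big\}.\tag{A.8}$$
Along a subsequence with $z_m+z_s=o(z_p)$, the second term is negligible by (A.1). So Lemma A.1(iv) gives (2.2).

If $\Gamma\to\infty$, then $LB(w_*)\le v_*/\sqrt m=o(z_pv_*/\sqrt n)$. Hence
$$a_*\sim(z_p+z_s)v_*/\sqrt n=a_1.\tag{A.9}$$
Moreover,
$$v_*=\max_{0\le\theta\le\pi/2}\omega(\sigma\cos\theta,\sqrt mL\sin\theta).$$
One inequality is Cauchy–Schwarz. For the other, use $v_*f$ with $f$ from Lemma A.1(ii). By Lemma A.1(iv),
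$$\omega(\sigma x,\sqrt mLy)/\omega(\sigma,\sqrt mL)\to x^\alpha y^{1-\alpha},$$
and by monotonicity the convergence is uniform on $[0,1]^2$. Maximizing over $x^2+y^2=1$ gives (2.3). □

**Proof of Theorem 3.1**

*Selection by the initial estimator.* For $m\ge1$ and small $\eta$, we claim that
$$\Psi_2(z_m+z_s+\eta z_p)\le(1+\sqrt\eta)a_*.\tag{A.10}$$
This is immediate if $z_m+z_s\ge\sqrt\eta\,z_p$. Otherwise, (A.7) and (A.1) bound the left side by $2\Psi_1(\sqrt\eta\,z_p)\le C\eta^{1/3}a_*\le a_*$.

It follows that $LB(w_i)+z_pv(w_i)/\sqrt n=O(a_*)$ for $i=1,2$. So the remainders in Lemma A.2 are $o_P(a_*)$.

Let $J=\{j\notin\mathcal A:|\langle w_1,\beta_j\rangle|>\eta a_*\}$. Since $LB(w_1)\le a_*$, Proposition 2.1 gives $|J|\le m/\eta$. We apply Lemma A.2 to three sets of indices. All the following statements hold with probability tending to one.

- For $j\notin\mathcal A\cup J$, we have $|T_j(w_1)|\le\eta a_*+C_\Sigma z_pv(w_1)/\sqrt n+o_P(a_*)$. These indices fail (3.1).
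- For $j\in J$, we have $|T_j(w_2)|\le LB(w_2)+C_\Sigma z_mv(w_2)/\sqrt n+o_P(a_*)$, because $z_{|J|}\le z_m+O(1)$ and $v(w_2)/\sqrt n=o(a_*)$. These indices fail (3.2).
- For $j\in\mathcal A$, we have $|T_j(w_i)|\ge a-LB(w_i)-C_\Sigma z_sv(w_i)/\sqrt n-o_P(a_*)$. By (2.1) and (A.10), these indices pass both tests if $\sqrt\eta+2\eta<\zeta$.

Thus $\mathbb P(\hat S=\mathcal A)\to1$. The last bound also shows that $\min_{j\in\mathcal A}\hat\beta_{init,j}\ge ca$ with probability tending to one, for a constant $c>0$.

*The final estimator.* Assume $\mathcal A\neq\emptyset$, since otherwise nothing is left to prove. As $s=o(n)$, the matrix $\Sigma_{\mathcal{AA}}^{-1/2}(X_{\mathcal A}^TX_{\mathcal A}/n)\Sigma_{\mathcal{AA}}^{-1/2}$ tends to the identity in operator norm, in probability. Let $\hat\beta^{or}=(X_{\mathcal A}^TX_{\mathcal A})^{-1}X_{\mathcal A}^T\tilde y$. With probability tending to one, the optimality conditions give
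$$\|\hat\beta_{\mathcal A}-\hat\beta^{or}\|\le\frac{C\lambda_n\sqrt s}{na}=o\Big(\frac{\sigma\|w\|}{s\sqrt n}\Big).\tag{A.11}$$

Define
$$\bar\beta=\tilde\beta_{\mathcal A}+\Sigma_{\mathcal{AA}}^{-1}\Sigma_{\mathcal{AA}^c}\tilde\beta_{\mathcal A^c},\qquad R=\tilde y-X_{\mathcal A}\bar\beta.$$
Then $R$ is independent of $X_{\mathcal A}$ and has i.i.d. entries, whose variance we call $\nu^2$. The stated bounds on $\bar\beta$ and $\nu$ follow from Proposition 2.1 and (C1).

By rotational invariance of $X_{\mathcal A}$, conditionally on $R$ and $X_{\mathcal A}^TX_{\mathcal A}$,
$$u^T(\hat\beta^{or}-\bar\beta)\overset d=\|R\|\,\big(u^T(X_{\mathcal A}^TX_{\mathcal A})^{-1}u\big)^{1/2}Q,$$
where $Q$ is one coordinate of a uniform unit vector in $\mathbb R^n$. Since $\sqrt n\,Q\to\mathcal N(0,1)$, (A.2) and (A.11) give the limit law.

The density of $\sqrt n\,Q$ is bounded uniformly in $n\ge3$. Work on the event that $\|R\|\ge\nu\sqrt n/2$ and $\lambda_{\max}(X_{\mathcal A}^TX_{\mathcal A})\le2C_0n$, whose probability tends to one. There, each $|\hat\beta^{or}_j|$ falls below the bound (A.11) with conditional probability $o(1/s)$. A union bound shows that no active coefficient is set to zero, with probability tending to one. □

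**Proof of Theorem 4.1**

In each case we draw the active set $S$ uniformly among the $s$-subsets of a pool of variables. The Bayes selector maximizes the likelihood of $S$. So it suffices to show that, with probability tending to one, the true $S$ is not a maximizer.

*Cases (a) and (b).* Give the curve $f_1$ to the variables in $S$, the curve $f_0$ to the rest of the pool, and zero to all others. Exchanging $i\in S$ with another variable $j$ of the pool changes the log-likelihood by the left side of (A.5). Here $\delta=\|f_1-f_0\|/\sigma$, and $V$ is the standardized projection of the errors on $f_1-f_0$.

First let the pool consist of all $p$ variables. Take $f$ from Lemma A.1(i) with $x=\sigma(z_p+z_s)/\sqrt n$, and put $f_0=0$ and $f_1=(1-\zeta/2)f$. By Lemma A.3, selection fails for $a\le(1-\zeta/2)\omega(x,L)$. This proves (a), because
$$a_*\le\Psi_2(z_p+z_s)\le(2+\sqrt{8\Gamma})\,\omega(x,L).$$
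It also proves (b) along subsequences where the first term in (A.8) is the larger one.

Along the remaining subsequences, $m\ge1$ and, by (A.1), $m+s\to\infty$. Take a pool of $m+s$ variables. Let $f$ be $1-\zeta/2$ times the function of Lemma A.1(i) for the arguments $\sigma(z_m+z_s)/\sqrt n$ and $2L$. Put
$$f_1=(f(0)+f)/2,\qquad f_0=(f(0)-f)/2.$$
Both curves have seminorm at most $L$. Also $f_0(0)=0$, $f_1-f_0=f$, and $f_1(0)=f(0)\ge a$ for large $n$. Lemma A.3 completes the proof of (b).

*Case (c).* Replacing $m$ by $\min\{m,p-p_1\}$ shrinks the class and changes $v_*$ by a factor tending to one. So assume $m\le p-p_1$. Take $\varphi$ and $\psi$ from Lemma A.4, and let $\theta=1-\zeta/2$.

The pool is $\{1,\dots,p_1\}$. Variables in $S$ receive $\theta\varphi$, and the rest of the pool receives zero. A further $md$ variables, with design $X'$, receive the curves $\xi_l\psi$. All others receive zero. By (A.9), these parameters lie in $\mathcal B(s,m,a)$ for large $n$.

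Arrange the responses as the columns of a matrix $Y$. Then
$$Y=\theta\sum_{l\in S}X_l\varphi^T+E,\qquad E=X'\xi\psi^T+\varepsilon.$$
For every value of $\xi$, the rows of $E$ are i.i.d. $\mathcal N(0,\Omega)$. Let $g_\Omega$ be this density of $E$. Put $e=\psi/\|\psi\|$, or any unit vector if $\psi$ vanishes on the grid, and let
$$W=\frac{Ee}{\sigma\sqrt{1+\kappa}}=\sqrt\rho\,U+\sqrt{1-\rho}\,G,$$
where $G=\varepsilon e/\sigma$ is standard normal. The matrix $E(I-ee^T)$ is independent of $(X',\xi,W)$. Hence, after averaging over $\xi$, the conditional density of $E$ given $X'$ is $g_\Omega(E)F(W)$. Equivalently, given $E$, the matrix $X'$ has density $F(W)$ with respect to the standard Gaussian law.

The pool columns are independent of $(X',E)$. So if $u$ is a function of $E$ and these columns, and (A.6) holds with probability tending to one, Lemma A.5 gives
$$F(W+u)/F(W)\to1\quad\text{in probability}.\tag{A.12}$$

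Exchanging $i\in S$ with a pool variable $j\notin S$ replaces $E$ by $E+\theta(X_i-X_j)\varphi^T$. The resulting change in $\log g_\Omega$ is the left side of (A.5), with
$$\delta=\theta\delta_1,\qquad V=E\Omega^{-1}\varphi/\delta_1\sim\mathcal N(0,I_n).$$
Choose $i$ and $j$ as in Lemma A.3. Since $z_{p_1-s}\sim z_p$, this change tends to infinity.

The exchange replaces $W$ by $W+u$, where
$$u=\theta c_1(X_i-X_j),\qquad c_1=\frac{\langle\varphi,e\rangle}{(e^T\Omega e)^{1/2}},\qquad |c_1|\le\delta_1=O(z_p/\sqrt n).$$
The vector $W$ is standard normal and independent of the pool columns. By a union bound, (A.6) holds for all pairs $(i,j)$ simultaneously with probability tending to one. By (A.12), the full likelihood ratio of the exchange also tends to infinity. □

**Proof of Theorem 4.2**

Keep the variables with design $X'$ and the prior on $\xi$ from case (c). Set all other curves to zero, except
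$$\beta_1(t)=a+a_1+\frac{\vartheta}{\delta_1\sqrt n}\,\varphi(t).$$
Since $\delta_1\sqrt n\to\infty$, these parameters lie in $\mathcal B(s,m,a)$ for bounded $\vartheta$ and large $n$. Under $\vartheta=0$, the log-likelihood ratio for $\vartheta$, after averaging over $\xi$, is
$$\frac{\vartheta\langle X_1,V\rangle}{\sqrt n}-\frac{\vartheta^2\|X_1\|^2}{2n}+\log\frac{F(W+u)}{F(W)},\qquad u=-\frac{\vartheta c_1X_1}{\delta_1\sqrt n}.$$
The last term is $o_P(1)$ by (A.12). So the family is locally asymptotically normal with unit information.

For such a family, the local asymptotic minimax theorem [6] states that every estimator $\check\vartheta$ satisfies
$$\lim_{C\to\infty}\liminf_n\sup_{|\vartheta|\le C}\mathbb P_\vartheta(|\check\vartheta-\vartheta|>x)\ge2\Phi(-x).$$
By Lemma A.4, $\beta_1(0)-a-a_1=\vartheta(1+o(1))v_*/\sqrt n$. A supremum over $\xi$ is at least the average over $\xi$, and the lower bound follows.

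For attainment, apply Theorem 3.1 with $\Sigma=I$ and $w=w_*$. Then $\nu\le v_*$. The bias is at most $CLB(w_*)\le Cv_*/\sqrt m$, which is $o(v_*/\sqrt n)$ when $m/n\to\infty$. □
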